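\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Mehler--Heine asymptotics for discrete Sobolev orthogonal polynomials:\\ general measures and arbitrary mass matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the polynomials orthogonal with respect to
$$(f,g)=\int fg\,d\mu+\sum_{i,j=0}^r M_{ij}f^{(i)}(0)g^{(j)}(0),$$
where $\mu$ is a measure on $[0,\infty)$ and $M$ is any positive semidefinite matrix. We prove a Mehler--Heine formula with an explicit limit, which depends on $M$ only through a set of $\operatorname{rank}M$ integers. The formula holds for all $M$ if and only if $\mu$ is determinate in the sense of Stieltjes and $\mu([0,t))$ is regularly varying at $0$ with the appropriate index. Under the same condition we obtain the relative asymptotics, the exact number of positive zeros for large degree, and the exact speed of the zeros that collapse to the origin, which asymptotically form a regular polygon. Masses depending on the degree and mass points inside the support are also treated.
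\end{abstract}

2020MSC: 42C05, 33C47, 33C10.

\section{Introduction}

Let $\mu$ be a positive Borel measure on the real line, with finite moments and infinite support, and let $M=(M_{ij})_{i,j=0}^r$ be a real symmetric positive semidefinite matrix. They define the discrete Sobolev inner product
\begin{equation}\label{product}
(f,g)=\int fg\,d\mu+\sum_{i,j=0}^r M_{ij}f^{(i)}(0)g^{(j)}(0).
\end{equation}
We write $Q_n$ for its monic orthogonal polynomials and $P_n$ for those of $\mu$. When the origin is an endpoint of the support, the effect of $M$ is seen on the scale of the smallest zeros of $P_n$. Limits on that scale are known as Mehler--Heine formulas.

For the Laguerre measure $d\mu=x^\alpha e^{-x}dx/\Gamma(\alpha+1)$ and a diagonal matrix with positive diagonal entries, Alfaro, Moreno-Balc\'azar, Pe\~na and Rezola \cite[Theorem 3]{ampr} proved that
\begin{equation}\label{source}
\lim_n\frac{(-1)^n}{n!\,n^\alpha}\,Q_n\Big(\frac zn\Big)=(-1)^{r+1}z^{-\alpha/2}J_{\alpha+2r+2}(2\sqrt z),
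\end{equation}
as had been conjectured in \cite{am}. They deduced that $r+1$ zeros of $Q_n$ are $o(1/n)$. They also showed that $Q_n/P_n\to1$ off $[0,\infty)$, and they handled one further mass placed after a ``hole'' in the diagonal.

Formula (\ref{source}) has since been extended in several directions. Pe\~na and Rezola treated arbitrary diagonal matrices for the Laguerre measure in \cite{pr1}. In \cite[Section 3]{pr2}, the work closest to ours, they proved the analogue of (\ref{source}) for a class of measures, again with positive diagonal masses. They assume Mehler--Heine formulas for the measures $x^{2j}d\mu$, $0\le j\le r+1$, with normalizations asymptotic to powers of $n$ whose exponents satisfy a linear relation, and they then reduce this to conditions on the first Christoffel transforms. Masses that vary with $n$ are studied in \cite{mmm}, and a number of known cases are unified in \cite{mm}, which gives an algorithm for computing the limits. The nondiagonal results that we know of concern $2\times2$ matrices and classical weights \cite{herm,dm}.

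Here we remove all restrictions on $M$ and find the exact condition on $\mu$. Let $S=S(M)$ be the set of indices $s$ such that the range of $M$ contains a vector whose last nonzero entry is in position $s$. For $\alpha>-1$ put
\begin{equation}\label{F}
F_{\alpha,S}(z)=\sum_{k=0}^\infty\Bigg(\prod_{s\in S}\frac{k-s}{k+s+\alpha+1}\Bigg)\frac{(-z)^k}{k!\,(\alpha+1)_k}.
\end{equation}
Our main result, Theorem \ref{thMH}, contains the following statement.

\medskip
\textit{Let $\mu$ be supported on $[0,\infty)$. There is a sequence $\tau_n\to\infty$ such that, for every $r$ and every $M$,
$$\lim_n\frac{Q_n(z/\tau_n)}{P_n(0)}=F_{\alpha,S(M)}(z)$$
uniformly on compact subsets of $\mathbb C$, if and only if $\mu$ is determinate in the sense of Stieltjes and $\mu([0,t))$ is regularly varying at $0$ with index $\alpha+1$.}

\medskip
No absolute continuity is required, and $\tau_n$ need not behave like a power of $n$. For the same measures we prove the relative asymptotics up to the scale $1/\tau_n$, uniformly in $M$ (Theorem \ref{threl}), and a Mehler--Heine formula for arbitrary sequences of mass matrices (Proposition \ref{varying}).

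Theorem \ref{thzeros} describes the zeros. For diagonal $M$, a lower bound for the number of positive zeros is given in \cite{alr}. We find their exact number for every $M$ and all large $n$, and we locate the remaining ones. In the situation of (\ref{source}), the estimate $o(1/n)$ becomes
$$c\,e^{2\pi ik/(r+1)}\,n^{-1-(\alpha+1)/(r+1)}\,(1+o(1)),\qquad 0\le k\le r,$$
with an explicit $c>0$. Finally, Theorem \ref{thint} extends the generalized Hermite case of \cite{ampr} to measures that need not be symmetric and to matrices that may couple even and odd derivatives.

The proofs have two main steps. A Tauberian argument shows that the Mehler--Heine formula for $P_n$ alone determines the scaling limit of the Christoffel--Darboux kernel. The discrete part of (\ref{product}) is then handled in one step, by a matrix estimate that is uniform in $M$.

Several ingredients come from earlier work. Expanding $Q_n$ in terms of the kernel is standard. For diagonal masses, the product in (\ref{F}) occurs as the limit of a ratio of derivatives in \cite[Corollary 1]{pr2}; it is also the rational function behind the M\"untz--Legendre polynomials \cite{bez}. The idea of deducing local asymptotics of $P_n$ from those of the kernel is due to Lubinsky \cite{lu1,lu2}. The equivalence between kernel limits and regular variation of the measure is a theorem of Eichinger, Luki\'c and Woracek \cite{elw}, who also derived the limits of the scaled zeros of $P_n$. We use their theorem only for condition (a) of Theorem \ref{thMH} and in Section 5.

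Section 2 fixes the notation and states the results that we quote. Section 3 contains the lemmas on the kernel, the mass matrix and the limit function. The theorems for measures on $[0,\infty)$ are proved in Section 4, and interior mass points are the subject of Section 5.

\section{Notation and basic results}

All measures have finite moments and infinite support. Throughout, $\alpha>-1$ and $\beta=\alpha+1$. Convergence of entire functions is uniform on compact sets, and $x_n\sim y_n$ means $x_n/y_n\to1$. A positive measurable function $v$ is regularly varying at $0$ (or at $\infty$) with index $b$ if $v(ct)/v(t)\to c^b$ as $t\downarrow0$ (or $t\to\infty$) for each $c>0$.

We normalize the Bessel function as
$$\Phi_\alpha(z)=\Gamma(\beta)z^{-\alpha/2}J_\alpha(2\sqrt z)=\sum_{k\ge0}\phi_kz^k,\qquad \phi_k=\frac{(-1)^k}{k!\,(\beta)_k}.$$
Thus $\Phi_\alpha=F_{\alpha,\emptyset}$. The following facts are classical \cite{wa}. The zeros $a_{\alpha,1}<a_{\alpha,2}<\cdots$ of $\Phi_\alpha$ are positive and simple, and
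\begin{equation}\label{mcmahon}
\Phi_\alpha(z)=\prod_{i\ge1}\Big(1-\frac z{a_{\alpha,i}}\Big),\qquad 2\sqrt{a_{\alpha,i}}=\Big(i+\frac\alpha2-\frac14\Big)\pi+o(1).
\end{equation}
Since $\Phi_\alpha'=-\Phi_{\alpha+1}/\beta$, the functions $\Phi_\alpha$ and $\Phi_{\alpha+1}$ have no common zeros, and
\begin{equation}\label{chi}
\chi(z):=\frac{\Phi_{\alpha+1}(z)}{\Phi_\alpha(z)}=\beta\sum_{i\ge1}\frac1{a_{\alpha,i}-z}.
\end{equation}
Lommel's integral gives
\begin{align}
\mathbb J_\alpha(z,w)&:=\frac{z\Phi_{\alpha+1}(z)\Phi_\alpha(w)-\Phi_\alpha(z)\,w\Phi_{\alpha+1}(w)}{z-w}\nonumber\\
&=\beta\int_0^1\Phi_\alpha(uz)\Phi_\alpha(uw)u^\alpha du=\sum_{k,s\ge0}\frac{\beta\phi_k\phi_s}{k+s+\beta}z^kw^s.\label{lommel}
\end{align}
The coefficients with $0\le k,s\le r$ form the Gram matrix of the functions $\phi_ku^k$ in $L^2((0,1),\beta u^\alpha du)$, which is positive definite.

Put $A(z)=\Phi_\alpha(z^2)$ and $B(z)=z\Phi_{\alpha+1}(z^2)$. Then
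\begin{equation}\label{split}
\widetilde{\mathbb J}_\alpha(z,w):=\frac{B(z)A(w)-A(z)B(w)}{z-w}=\mathbb J_\alpha(z^2,w^2)+\frac{zw\,\mathbb J_{\alpha+1}(z^2,w^2)}{\beta(\beta+1)}.
\end{equation}
To check this, multiply the numerator and denominator by $z+w$ and use the recurrence $\Phi_\alpha(x)=\Phi_{\alpha+1}(x)-x\Phi_{\alpha+2}(x)/(\beta(\beta+1))$.

Vectors in $\mathbb R^{r+1}$ are indexed from $0$ to $r$, and $e_0,\dots,e_r$ is the standard basis. We write
$$[f]=\big(f^{(k)}(0)/k!\big)_{k=0}^r,\qquad \widehat M=(i!\,j!\,M_{ij})_{i,j=0}^r,$$
so that the discrete part of (\ref{product}) is $[f]^T\widehat M[g]$. Clearly $S(\widehat M)=S(M)$. By Gaussian elimination, the range of $\widehat M$ has a basis $(v_s)_{s\in S}$ in which the last nonzero entry of $v_s$ is a $1$ in position $s$. Hence $|S|=\operatorname{rank}M$. If $M$ is diagonal, then $S=\{s:M_{ss}>0\}$; if $M$ is positive definite, then $S=\{0,\dots,r\}$.

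With norms taken in $L^2(\mu)$, set
$$K_n(x,y)=\sum_{j=0}^{n-1}\frac{P_j(x)P_j(y)}{\|P_j\|^2},\qquad \omega_j=\frac{P_j(0)^2}{\|P_j\|^2},\qquad \kappa_n=K_n(0,0)=\sum_{j<n}\omega_j.$$
If $\mu$ is supported on $[0,\infty)$, the zeros $x_{n,1}<\dots<x_{n,n}$ of $P_n$ are positive, and we put
$$\varphi_n(x)=\frac{P_n(x)}{P_n(0)},\qquad \psi_n(x)=\frac{K_n(x,0)}{\kappa_n},\qquad t_n=-\varphi_n'(0)=\sum_{i=1}^n\frac1{x_{n,i}}.$$
We say that such a measure \emph{satisfies} $(\mathrm{MH}_\alpha)$ if there are positive numbers $\tau_n\to\infty$ with
$$\lim_n\varphi_n(z/\tau_n)=\Phi_\alpha(z).$$
The Laguerre probability measure satisfies $(\mathrm{MH}_\alpha)$ with $\tau_n=n$ \cite[Theorem 8.1.3]{sz}. In that case $P_n(0)\sim(-1)^nn!\,n^\alpha/\Gamma(\alpha+1)$ and $\kappa_n\sim n^{\alpha+1}/\Gamma(\alpha+2)$.

The next lemma records the forms of the Christoffel--Darboux formula that we need.

\begin{lemma}\label{lemCD}
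Let $\mu$ be supported on $[0,\infty)$ and $n\ge1$. Then $t_n>t_{n-1}$ and
\begin{align}
\varphi_{n-1}(x)-\varphi_n(x)&=(t_n-t_{n-1})\,x\psi_n(x),\label{step}\\
K_n(x,y)&=\kappa_n\frac{x\psi_n(x)\varphi_n(y)-\varphi_n(x)\,y\psi_n(y)}{x-y},\label{CD}\\
\frac{\psi_n(x)}{\varphi_n(x)}&=\sum_{i=1}^n\frac{\gamma_{n,i}}{x_{n,i}-x},\qquad\gamma_{n,i}>0.\label{fractions}
\end{align}
In particular, the zeros of $\psi_n$ satisfy $x_{n,i}<y_{n,i}<x_{n,i+1}$, $1\le i<n$.
\end{lemma}
\textbf{Proof.} With $c=-P_n(0)P_{n-1}(0)/\|P_{n-1}\|^2>0$, the Christoffel--Darboux formula reads
$$(x-y)K_n(x,y)=c\,\big\{(\varphi_{n-1}-\varphi_n)(x)\,\varphi_n(y)-\varphi_n(x)\,(\varphi_{n-1}-\varphi_n)(y)\big\}.$$
For $y=0$ it gives $\kappa_nx\psi_n=c(\varphi_{n-1}-\varphi_n)$, and the coefficient of $x$ gives $\kappa_n=c(t_n-t_{n-1})$. This proves $t_n>t_{n-1}$, (\ref{step}) and (\ref{CD}). At a zero $x$ of $\varphi_n$, formula (\ref{CD}) yields $0<K_n(x,x)=-\kappa_nx\psi_n(x)\varphi_n'(x)$, which gives the sign of the residues in (\ref{fractions}). $\quad\Box$

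\medskip
A measure is \emph{determinate} if no other measure on $\mathbb R$ has the same moments. A measure on $[0,\infty)$ is \emph{Stieltjes determinate} if no other measure on $[0,\infty)$ has the same moments. We use two standard facts, see \cite{ak,si}.
\begin{itemize}
\item[(D1)] If $\mu$ is determinate, then $1/\kappa_n\to\mu(\{0\})$. Otherwise $\kappa_n$ is bounded.
\item[(D2)] A measure $\mu$ on $[0,\infty)$ is Stieltjes determinate if and only if the symmetric measure $\widetilde\mu$ defined by $\int f(x^2)\,d\widetilde\mu=\int f\,d\mu$ is determinate.
\end{itemize}
We also quote the following part of \cite[Theorem 1.6]{elw}.

\medskip
\noindent\textbf{Theorem A} (Eichinger, Luki\'c, Woracek). {\itshape Let $\mu$ be a determinate measure on $\mathbb R$. The following are equivalent.
\begin{itemize}
\item[(1)] There is a function $\mathfrak g$, regularly varying at $\infty$ with index $2\beta$, such that the limits
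$$\sigma_-=\lim_{u\to\infty}\mathfrak g(u)\mu((-1/u,0)),\qquad \sigma_+=\lim_{u\to\infty}\mathfrak g(u)\mu([0,1/u))$$
exist, are finite, and are not both zero.
\item[(2)] $\kappa_{n+1}/\kappa_n\to1$, and there is a function $\mathfrak h$, regularly varying at $\infty$ with index $1/(2\beta)$, such that $\kappa_n^{-1}K_n(z/\mathfrak h(\kappa_n),w/\mathfrak h(\kappa_n))$ converges, uniformly on compact subsets of $\mathbb C^2$, to a limit that is not identically $1$.
\end{itemize}
If (1) holds with $\sigma_-=\sigma_+$, then, after multiplying $\mathfrak h$ by a positive constant, the limit in (2) is $\widetilde{\mathbb J}_\alpha$.}

\medskip
In \cite{elw} the limit is defined through Kummer functions. For $\sigma_-=\sigma_+$ these reduce to $A$ and $B$ by the identity ${}_1F_1(a;2a;4iz)=e^{2iz}\Phi_{a-1/2}(z^2)$.

\section{Auxiliary results}

We first show that $(\mathrm{MH}_\alpha)$, which makes no mention of the norms $\|P_n\|$, already controls the kernel.

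\begin{lemma}\label{lemtauber}
If $\mu$ satisfies $(\mathrm{MH}_\alpha)$, then:
\begin{itemize}
\item[(a)] $\tau_n\sim\beta t_n$ and $\tau_{n+1}/\tau_n\to1$;
\item[(b)] $\psi_n(z/\tau_n)\to\Phi_{\alpha+1}(z)$ and $\kappa_n^{-1}K_n(z/\tau_n,w/\tau_n)\to\mathbb J_\alpha(z,w)$;
\item[(c)] $\kappa_n\to\infty$, $\kappa_{n+1}/\kappa_n\to1$, and for every integer $k\ge1$,
\begin{equation}\label{moments}
\sum_{j<n}\omega_j\tau_j^k\sim\frac\beta{\beta+k}\,\kappa_n\tau_n^k.
\end{equation}
\end{itemize}
\end{lemma}
\textbf{Proof.} (a) The coefficient of $z$ in $(\mathrm{MH}_\alpha)$ gives $t_n/\tau_n\to1/\beta$. By Hurwitz's theorem, $\tau_nx_{n,k}\to a_{\alpha,k}$ for each $k$. The interlacing $x_{n+1,k}<x_{n,k}<x_{n+1,k+1}$ then shows that all limit points of $\tau_{n+1}/\tau_n$ lie in $[1,a_{\alpha,k+1}/a_{\alpha,k}]$. Now let $k\to\infty$ and use (\ref{mcmahon}).

(b) Write $\varphi_n(x)=\sum_kc_{n,k}(-x)^k$ and $\psi_n(x)=\sum_kb_{n,k}(-x)^k$. The $c_{n,k}$ are the elementary symmetric functions of the numbers $1/x_{n,i}$, so $0\le c_{n,k}\le t_n^k/k!$. From the definition of $\psi_n$ and from (\ref{step}),
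\begin{equation}\label{bc}
b_{n,k}=\frac1{\kappa_n}\sum_{j<n}\omega_jc_{j,k},\qquad c_{n,k+1}-c_{n-1,k+1}=(t_n-t_{n-1})\,b_{n,k}.
\end{equation}
Thus $b_{n,k}\ge0$ and $c_{n,k}$ is nondecreasing in $n$. Its weighted means $b_{n,k}$ are therefore nondecreasing in $n$ as well, and $b_{n,k}\le c_{n,k}$.

We now argue as in the monotone density theorem \cite[Section 1.7]{bgt}. Summing the second identity in (\ref{bc}) gives, for $n'<n<n''$,
$$\frac{c_{n,k+1}-c_{n',k+1}}{t_n-t_{n'}}\le b_{n,k}\le\frac{c_{n'',k+1}-c_{n,k+1}}{t_{n''}-t_n}.$$
Fix $\varepsilon\in(0,1)$. Since $t_n\to\infty$ and $t_{n+1}/t_n\to1$, we can choose $n'$ and $n''$ with $t_{n'}\sim(1-\varepsilon)t_n$ and $t_{n''}\sim(1+\varepsilon)t_n$. By hypothesis, $c_{n,k+1}\sim|\phi_{k+1}|(\beta t_n)^{k+1}$. Letting $n\to\infty$ and then $\varepsilon\to0$, we get
\begin{equation}\label{blimit}
\lim_n\frac{b_{n,k}}{\tau_n^k}=(k+1)\beta|\phi_{k+1}|=\frac{\beta|\phi_k|}{\beta+k}=\frac1{k!\,(\beta+1)_k}.
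\end{equation}
As $b_{n,k}/\tau_n^k\le(t_n/\tau_n)^k/k!$, dominated convergence gives the limit of $\psi_n(z/\tau_n)$. By (\ref{CD}), the rescaled kernels converge to $\mathbb J_\alpha$ uniformly on each torus $|z|=R$, $|w|=2R$. The maximum principle extends this to compact sets.

(c) For $k\ge1$, the sum $\sum_{j<n}\omega_jc_{j,k}=\kappa_nb_{n,k}$ tends to infinity. We may therefore replace $c_{j,k}$ in it by the equivalent quantity $|\phi_k|\tau_j^k$, and (\ref{blimit}) gives (\ref{moments}). Keeping only the last term of the sum in (\ref{moments}) and using (a), we find $\limsup\omega_{n-1}/\kappa_n\le\beta/(\beta+k)$ for every $k$. Hence $\kappa_{n-1}/\kappa_n\to1$. Finally, $\tau_j/\tau_n$ is bounded for $j<n$, by (a). If $\sum\omega_j$ were finite, dominated convergence would give $\sum_{j<n}\omega_j\tau_j/\tau_n\to0$, contradicting (\ref{moments}). $\quad\Box$

\medskip
Next we turn to the masses. Here $\mu$ may be any measure on $\mathbb R$. Given $\tau_n>0$ and real $\rho_n\ne0$, put
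$$f_n(z)=\frac{P_n(z/\tau_n)}{\rho_n},\qquad q_n(z)=\frac{Q_n(z/\tau_n)}{\rho_n},\qquad \mathcal K_n(z,w)=\frac{K_n(z/\tau_n,w/\tau_n)}{\kappa_n},$$
and
\begin{equation}\label{Lambda}
D_n=\operatorname{diag}(1,\tau_n,\dots,\tau_n^r),\qquad\Lambda_n=\kappa_nD_n\widehat MD_n,\qquad\lambda_n=\Lambda_n[q_n].
\end{equation}
We make the following assumption.
\begin{itemize}
\item[(H)] $\tau_n\to\infty$, $\kappa_n\to\infty$, the sequence $(f_n)$ is bounded on compact sets, and
$$\mathcal K_n(z,w)\to\mathcal K(z,w)=\sum_{s\ge0}\ell_s(z)w^s=\sum_{k,s\ge0}G_{ks}z^kw^s,$$
where $G=(G_{ks})_{k,s=0}^r$ is positive definite.
\end{itemize}
Let $E$ be the matrix with columns $e_s$, $s\in S$, and let $W_S=E(E^TGE)^{-1}E^T$, with $W_\emptyset=0$. For entire $f$ define
$$\Pi_Sf=f-\sum_{s\in S}\eta_s\ell_s,\qquad\eta=W_S[f].$$
The vector $\eta$ is the only solution of $E^T([f]-G\eta)=0$ supported on $S$. Thus $\Pi_Sf$ is the only function in $f+\operatorname{span}\{\ell_s:s\in S\}$ whose Taylor coefficients with index in $S$ vanish. The map $\Pi_S$ is linear, and continuous for uniform convergence on compact sets.

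\begin{lemma}\label{lemmass}
Assume (H), fix $r$, and write $W(\Lambda,G)=(I+\Lambda G)^{-1}\Lambda$.
\begin{itemize}
\item[(a)] We have
\begin{equation}\label{expansion}
q_n(z)=f_n(z)-[\mathcal K_n(z,\cdot)]^T\lambda_n.
\end{equation}
There are $C$ and $n_0$, independent of $M$, such that $\|\lambda_n\|\le C$ for $n\ge n_0$. Moreover, $\lambda_n=W(\Lambda_n,G)[f_n]+o(1)$ uniformly in $M$.
\item[(b)] If $M$ is fixed and $S=S(M)$, then $\lambda_n=W_S[f_n]+o(1)$ and $q_n-\Pi_Sf_n\to0$.
\end{itemize}
\end{lemma}
\textbf{Proof.} (a) For $j<n$, orthogonality gives $\int Q_nP_j\,d\mu=-[P_j]^T\widehat M[Q_n]$. Hence
$$Q_n(x)=P_n(x)-[K_n(x,\cdot)]^T\widehat M[Q_n].$$
Since $[Q_n]=\rho_nD_n[q_n]$ and $[K_n(z/\tau_n,\cdot)]=\kappa_nD_n[\mathcal K_n(z,\cdot)]$, this is (\ref{expansion}).

Let $G_n$ be the matrix formed from $\mathcal K_n$ as $G$ is from $\mathcal K$. It is symmetric and tends to $G$, so it is positive definite for large $n$. From (\ref{expansion}) we get $[q_n]=[f_n]-G_n\lambda_n$, and so $(I+\Lambda_nG_n)\lambda_n=\Lambda_n[f_n]$.

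Let $\Lambda$ be positive semidefinite and put $X=G^{1/2}\Lambda G^{1/2}$. Then $I+\Lambda G=G^{-1/2}(I+X)G^{1/2}$ is invertible and
$$W(\Lambda,G)=G^{-1/2}(I+X)^{-1}XG^{-1/2}.$$
So $W(\Lambda,G)$ is symmetric, it equals $\Lambda(I+G\Lambda)^{-1}$, and its norm is at most $\|G^{-1}\|$, whatever $\Lambda$ is. The same holds with $G_n$ in place of $G$. Therefore $\lambda_n=W(\Lambda_n,G_n)[f_n]$ is bounded independently of $M$. The last assertion follows from the identity
$$W(\Lambda,G_n)-W(\Lambda,G)=W(\Lambda,G_n)\,(G-G_n)\,W(\Lambda,G).$$

(b) We may assume $M\ne0$. Let $V$ be the matrix whose columns are the basis vectors $v_s$ of Section 2. Then $\widehat M=VYV^T$ with $Y$ positive definite. Put $\Delta_n=\operatorname{diag}(\tau_n^s)_{s\in S}$ and
$$V_n=D_nV\Delta_n^{-1},\qquad Y_n=\kappa_n\Delta_nY\Delta_n,$$
so that $\Lambda_n=V_nY_nV_n^T$. The $k$th entry of column $s$ of $V_n$ is $\tau_n^{k-s}(v_s)_k$, so $V_n\to E$. Also $Y_n^{-1}\to0$. From $(I+\Lambda_nG)V_n=V_nY_n(Y_n^{-1}+V_n^TGV_n)$ we obtain
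$$W(\Lambda_n,G)=V_n(Y_n^{-1}+V_n^TGV_n)^{-1}V_n^T\longrightarrow W_S.$$
Both claims now follow from (a). $\quad\Box$

\medskip
For the Bessel kernel, $\Pi_S$ can be computed by partial fractions.

\begin{lemma}\label{lemF}
If $\mathcal K=\mathbb J_\alpha$, then $\Pi_S\Phi_\alpha=F_{\alpha,S}$. If moreover $0\in S$, the vector $\eta=W_S[\Phi_\alpha]$ satisfies
\begin{equation}\label{eta0}
\eta_0=(-1)^{|S|-1}\prod_{s\in S,\ s>0}\frac{s+\beta}s.
\end{equation}
\end{lemma}
\textbf{Proof.} Define numbers $\eta_s$ by the partial fraction expansion
$$\prod_{s\in S}\frac{k-s}{k+s+\beta}=1-\sum_{s\in S}\frac{\beta\phi_s\eta_s}{k+s+\beta}.$$
Multiply by $\phi_kz^k$ and sum over $k\ge0$. By (\ref{lommel}), this gives $F_{\alpha,S}=\Phi_\alpha-\sum_{s\in S}\eta_s\ell_s$. The coefficients of $F_{\alpha,S}$ with index in $S$ vanish, so $F_{\alpha,S}=\Pi_S\Phi_\alpha$ and the $\eta_s$ are the entries of $W_S[\Phi_\alpha]$. The residue at $k=-\beta$ gives (\ref{eta0}). $\quad\Box$

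\medskip
The last lemma counts the zeros of the limit function. Its proof uses Rolle's theorem for canonical products, in the manner of Laguerre.

\begin{lemma}\label{lemzeros}
The function $F_{\alpha,S}$ has infinitely many positive zeros, all simple, and exactly $|S|$ zeros in $\mathbb C\setminus(0,\infty)$, counted with multiplicity. Its order of vanishing at $0$ is the least nonnegative integer not in $S$.
\end{lemma}
\textbf{Proof.} The last statement is clear from (\ref{F}). For $p\ge0$, let $\mathcal E_p$ be the class of functions
$$f(z)=U(z)\prod_{i=1}^\infty\Big(1-\frac z{u_i}\Big),\qquad0<u_1\le u_2\le\cdots,\quad\sum_i\frac1{u_i}<\infty,$$
where $U\not\equiv0$ is a real polynomial of degree at most $p$. Let $\mathcal E_p^\circ$ consist of the functions having such a representation with distinct $u_i$. Put $\theta=z\,d/dz$.

\emph{Claim.} For real $a$, the operator $\theta+a$ maps $\mathcal E_p$ into $\mathcal E_{p+1}$ and $\mathcal E_p^\circ$ into $\mathcal E_{p+1}^\circ$. For $a>0$, it maps $\mathcal E_p^\circ$ into itself.

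Let $T_N=U\prod_{i\le N}(1-z/u_i)$. For $i<N$, choose a point $u'_{N,i}$ at which $x^a|T_N(x)|$ is maximal on $[u_i,u_{i+1}]$. It is an interior point unless $u_i=u_{i+1}$. Since $(\theta+a)T_N=x^{1-a}(x^aT_N)'$ for $x>0$, these points are zeros of $(\theta+a)T_N$, with at least the multiplicity with which they are listed. Hence
$$(\theta+a)T_N=U_N\prod_{i<N}(1-z/u'_{N,i}),\qquad\deg U_N\le p+1.$$
Along a subsequence, $u'_{N,i}\to u_i'$ for every $i$. The point $u_i'$ maximizes $x^a|f(x)|$ on $[u_i,u_{i+1}]$, so it too is interior unless $u_i=u_{i+1}$. Since $u'_{N,i}\ge u_i$, the products converge to $\prod_i(1-z/u_i')$. Thus $U_N$ converges near $0$, and its limit is a polynomial of degree at most $p+1$. This polynomial is not zero, because $x^af$ is not constant. The first assertion follows. If $a>0$, then $x^aT_N$ and $x^af$ also vanish at $0$. The interval $[0,u_1]$ then supplies one more factor of the product, which lowers the bound on the degree to $p$. The claim is proved.

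Let $m=|S|$. A comparison of coefficients shows that
$$F_{\alpha,S}=\frac1{(\beta)_{r+1}}\prod_{s\in S}(\theta-s)\prod_{0\le j\le r,\ j\notin S}(\theta+j+\beta)\ \Phi_{\alpha+r+1}.$$
Since $\Phi_{\alpha+r+1}\in\mathcal E_0^\circ$, the claim gives $F_{\alpha,S}\in\mathcal E_m^\circ$.

Next, a function $f\in\mathcal E_p$ has at most $p$ vanishing Taylor coefficients. Indeed, if $f(0)=0$, then $p\ge1$, and we replace $f$ by $f/z\in\mathcal E_{p-1}$. If $f(0)\ne0$, we replace $f$ by $f'=(\theta f)/z$, which lies in $\mathcal E_p$ by the claim. In both cases, coefficient $k$ of the new function vanishes exactly when coefficient $k+1$ of $f$ does. On iterating, each vanishing coefficient lowers the index $p$ by one, and the index stays nonnegative.

Now take a representation of $F_{\alpha,S}$ in $\mathcal E_m^\circ$, and let $p\le m$ be the number of zeros of its factor $U$ outside $(0,\infty)$. Moving the positive zeros of $U$ into the product shows that $F_{\alpha,S}\in\mathcal E_p$. It has $m$ vanishing coefficients, so $p=m$. Hence $U$ has degree $m$ and no positive zeros, which proves the lemma. $\quad\Box$

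\section{Main results}

In this section $\mu$ is supported on $[0,\infty)$. When it satisfies $(\mathrm{MH}_\alpha)$, we take $\rho_n=P_n(0)$. Then $f_n(z)=\varphi_n(z/\tau_n)\to\Phi_\alpha(z)$, and by Lemma \ref{lemtauber} assumption (H) holds for every $r$, with $\mathcal K=\mathbb J_\alpha$.

\subsection{Relative asymptotics}

The first theorem extends \cite[Theorem 2]{ampr}. It requires no information on $P_n$ away from the origin.

\begin{theorem}\label{threl}
Let $\mu$ satisfy $(\mathrm{MH}_\alpha)$, let $0<\delta<\pi$, and let $R_n\to\infty$. Then
$$\lim_n\frac{Q_n(x)}{P_n(x)}=1$$
uniformly for $|x|\ge R_n/\tau_n$ and $\delta\le\arg x\le2\pi-\delta$, and uniformly over all positive semidefinite matrices $M$ of a given size. In particular, the limit is uniform on compact subsets of $\mathbb C\setminus[0,\infty)$.
\end{theorem}
\textbf{Proof.} Put $\chi_n(z)=\psi_n(z/\tau_n)/\varphi_n(z/\tau_n)$. By (\ref{CD}),
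$$\frac{\mathcal K_n(z,w)}{f_n(z)}=\frac{z\chi_n(z)f_n(w)-w\psi_n(w/\tau_n)}{z-w}.$$
Apply Cauchy's estimates on $|w|=1$, and then Lemma \ref{lemmass}(a). We obtain $C_1$ and $n_0$, independent of $M$, such that
\begin{equation}\label{key}
\left|\frac{q_n(z)}{f_n(z)}-1\right|\le C_1\Big(|\chi_n(z)|+\frac1{|z|}\Big)\qquad(n\ge n_0,\ |z|\ge2,\ f_n(z)\ne0).
\end{equation}
For $a>0$ and $z$ in the given sector, $|a-z|\ge(a+|z|)\sin(\delta/2)$. By (\ref{fractions}), it follows that $|\chi_n(z)|\le\chi_n(-R)/\sin(\delta/2)$ in the sector whenever $|z|\ge R$. For fixed $R$ we have $\chi_n(-R)\to\chi(-R)$, and (\ref{chi}) shows that $\chi(-R)\to0$ as $R\to\infty$. So the right side of (\ref{key}) tends to $0$ uniformly on the part of the sector where $|z|\ge R_n$. $\quad\Box$

\subsection{Mehler--Heine type formulas}

On the scale $1/\tau_n$ the masses become visible. In particular, the next theorem shows that the condition $R_n\to\infty$ above cannot be dropped when $M\ne0$.

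\begin{theorem}\label{thMH}
Let $\mu$ be supported on $[0,\infty)$ and let $\alpha>-1$. The following are equivalent.
\begin{itemize}
\item[(a)] $\mu$ is Stieltjes determinate, and $t\mapsto\mu([0,t))$ is regularly varying at $0$ with index $\alpha+1$.
\item[(b)] $\mu$ satisfies $(\mathrm{MH}_\alpha)$.
\item[(c)] There are positive numbers $\tau_n\to\infty$ such that, for every $r\ge0$ and every positive semidefinite matrix $M=(M_{ij})_{i,j=0}^r$,
\begin{equation}\label{MH}
\lim_n\frac{Q_n(z/\tau_n)}{P_n(0)}=F_{\alpha,S(M)}(z)
\end{equation}
uniformly on compact subsets of $\mathbb C$.
\end{itemize}
In this case, the sequences that can be used in (b) and (c) are those with $\tau_n\sim-(\alpha+1)P_n'(0)/P_n(0)$.
\end{theorem}
\textbf{Proof.} Lemmas \ref{lemtauber}, \ref{lemmass}(b) and \ref{lemF} show that (b) implies (c), with the same $\tau_n$. The choice $M=0$ gives the converse. The last sentence follows from Lemma \ref{lemtauber}(a), since the limits are unchanged when $\tau_n$ is replaced by an equivalent sequence.

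To compare (a) and (b), consider the symmetric measure $\widetilde\mu$ of (D2), and mark its kernels with a tilde. Its orthogonal polynomials of degrees $2n$ and $2n-1$ are multiples of $\varphi_n(x^2)$ and $x\psi_n(x^2)$, see \cite[Chapter I]{ch}. Therefore $\widetilde\kappa_{2n-1}=\widetilde\kappa_{2n}=\kappa_n$, and for $\epsilon\in\{0,1\}$ the Christoffel--Darboux formula gives
\begin{equation}\label{sym}
\widetilde K_{2n-\epsilon}(x,y)=\kappa_n\frac{x\psi_n(x^2)\varphi_{n-\epsilon}(y^2)-\varphi_{n-\epsilon}(x^2)\,y\psi_n(y^2)}{x-y}.
\end{equation}
Note also that $\widetilde\mu((-t,t))=\mu([0,t^2))$.

Assume (a). Then $\widetilde\mu$ is determinate and has no atom at $0$, so $\kappa_n\to\infty$ by (D1). Condition (1) of Theorem A holds for $\widetilde\mu$, with $\mathfrak g(u)=1/\mu([0,u^{-2}))$ and $\sigma_\pm=1/2$. Hence $\tau_n=\mathfrak h(\kappa_n)^2$ tends to infinity, and
$$\kappa_n^{-1}\widetilde K_{2n}(z/\sqrt{\tau_n},w/\sqrt{\tau_n})\to\widetilde{\mathbb J}_\alpha(z,w).$$
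By (\ref{sym}), the choices $w=0$ and $w=-z$ give
$$\psi_n(z^2/\tau_n)\to\Phi_{\alpha+1}(z^2),\qquad\psi_n(z^2/\tau_n)\varphi_n(z^2/\tau_n)\to\Phi_{\alpha+1}(z^2)\Phi_\alpha(z^2).$$
Thus $\varphi_n(z/\tau_n)\to\Phi_\alpha(z)$ uniformly on every circle about $0$ that avoids the zeros of $\Phi_{\alpha+1}$. The maximum principle gives (b).

Assume (b). By Lemma \ref{lemtauber}(c), $\widetilde\kappa_n\to\infty$ and $\widetilde\kappa_{n+1}/\widetilde\kappa_n\to1$. By (D1) and (D2), $\widetilde\mu$ is determinate and $\mu$ is Stieltjes determinate. Define $H(u)=\tau_n$ for $\kappa_n\le u<\kappa_{n+1}$, where $\kappa_0=0$. Then $\int_0^{\kappa_n}H=\sum_{j<n}\omega_j\tau_j$, so parts (a) and (c) of Lemma \ref{lemtauber} give
$$\lim_{u\to\infty}\frac{uH(u)}{\int_0^uH}=1+\frac1\beta.$$
By the converse half of Karamata's theorem \cite[Theorem 1.6.1]{bgt}, this limit implies that $H$ is regularly varying with index $1/\beta$. By (\ref{sym}) and Lemma \ref{lemtauber}, condition (2) of Theorem A then holds for $\widetilde\mu$, with $\mathfrak h=\sqrt H$ and limit $\widetilde{\mathbb J}_\alpha$. Condition (1) gives $\mathfrak g(u)\mu([0,u^{-2}))\to\sigma_-+\sigma_+>0$, and (a) follows. $\quad\Box$

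\medskip
\noindent\textbf{Remark 1.} For $S=\{0,\dots,r\}$, the series (\ref{F}) is
$$\Gamma(\beta)\sum_{k>r}\frac{(-z)^k}{(k-r-1)!\,\Gamma(k+\alpha+r+2)}=(-1)^{r+1}\Gamma(\beta)z^{-\alpha/2}J_{\alpha+2r+2}(2\sqrt z).$$
So (\ref{MH}) contains (\ref{source}), and shows that (\ref{source}) holds precisely when $M$ is positive definite. For $S=\{0,\dots,r\}\cup\{s\}$ it gives the limit in \cite[Theorem 5]{ampr}.

Stieltjes determinacy holds whenever $\int e^{\varepsilon\sqrt x}d\mu<\infty$ for some $\varepsilon>0$. Thus (a) covers, for instance, the weight $x^\alpha\log(2+1/x)e^{-x}$ and the purely atomic measure $\sum_{k\ge1}k^{-\alpha-2}\delta_{1/k}$. An atom at the origin can always be included in $M_{00}$.

\medskip
Since Lemma \ref{lemmass}(a) is uniform in $M$, the masses may depend on the degree in an arbitrary way.

\begin{proposition}\label{varying}
Let $\mu$ satisfy $(\mathrm{MH}_\alpha)$, and let $M^{(n)}$ be any positive semidefinite matrices of size $r+1$. Let $Q_n$ be the $n$th monic orthogonal polynomial for (\ref{product}) with $M=M^{(n)}$, and put
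$$\Lambda_n=\kappa_n\big(i!\,j!\,\tau_n^{i+j}M^{(n)}_{ij}\big)_{i,j=0}^r,\qquad G=\Big(\frac{\beta\phi_i\phi_j}{i+j+\beta}\Big)_{i,j=0}^r.$$
Then, uniformly on compact subsets of $\mathbb C$,
$$\frac{Q_n(z/\tau_n)}{P_n(0)}=\Phi_\alpha(z)-[\mathbb J_\alpha(z,\cdot)]^T(I+\Lambda_nG)^{-1}\Lambda_n[\Phi_\alpha]+o(1).$$
\end{proposition}
\textbf{Proof.} Insert $\lambda_n=W(\Lambda_n,G)[f_n]+o(1)$ in (\ref{expansion}). Since $\|W(\Lambda_n,G)\|\le\|G^{-1}\|$, we may replace $f_n$ and $\mathcal K_n$ by their limits. $\quad\Box$

\subsection{Zeros}

Fix $M$, and let $S=S(M)$ and $m=\operatorname{rank}M$. Let $d$ be the least nonnegative integer not in $S$. By Lemma \ref{lemzeros}, the zeros of $F_{\alpha,S}$ are the origin, with multiplicity $d$, some points $\zeta_1,\dots,\zeta_{m-d}$ of $\mathbb C\setminus[0,\infty)$, and simple positive zeros $z_1<z_2<\cdots$. If $d\ge1$, put
$$\Theta=(M^+)_{00}\,(\beta)_{2d}\prod_{s\in S,\ s>0}\frac{s+\beta}s\ \prod_{s\in S,\ s>d}\frac{s+d+\beta}{s-d},$$
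where $M^+$ is the Moore--Penrose inverse of $M$. For diagonal $M$ we have $(M^+)_{00}=1/M_{00}$.

\begin{theorem}\label{thzeros}
Let $\mu$ satisfy $(\mathrm{MH}_\alpha)$. For all large $n$, the zeros of $Q_n$ consist of:
\begin{itemize}
\item[(a)] $n-m$ simple positive zeros $\xi_{n,1}<\dots<\xi_{n,n-m}$, with $\tau_n\xi_{n,k}\to z_k$ for each $k$;
\item[(b)] $m-d$ zeros which, multiplied by $\tau_n$, tend to $\zeta_1,\dots,\zeta_{m-d}$;
\item[(c)] $d$ simple zeros $\xi^*_{n,0},\dots,\xi^*_{n,d-1}$. If $d\ge1$, then $\Theta>0$ and
$$\xi^*_{n,k}\sim\frac{e^{2\pi ik/d}}{\tau_n}\Big(\frac\Theta{\kappa_n}\Big)^{1/d},\qquad0\le k<d.$$
\end{itemize}
In particular, for large $n$ the number of positive zeros of $Q_n$ is $n-m$ if $0\notin S$, and $n-m+1$ if $0\in S$.
\end{theorem}
\textbf{Proof.} We first deal with the zeros that escape to infinity on the scale $1/\tau_n$. By (\ref{mcmahon}) and the absence of common zeros, there is $c>0$ with
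$$|a_{\alpha,i}-a_{\alpha+1,N}|\ge c\,(1+|i-N|)(i+N)\qquad(i,N\ge1).$$
So (\ref{chi}) gives $|\chi(z)|=O(N^{-1}\log N)$ on the circle $|z|=a_{\alpha+1,N}$. Fix $N$ so large that this circle has radius greater than $2$, encloses all the $\zeta_k$, and satisfies $C_1(|\chi(z)|+1/|z|)<1$ at each of its points. Passing to the limit in (\ref{key}), we see that $F_{\alpha,S}$ has no zeros on it.

By Lemma \ref{lemtauber}(b), $\tau_ny_{n,N}\to a_{\alpha+1,N}$, and $\chi_n\to\chi$ uniformly near the circle. Hence, for large $n$, (\ref{key}) gives $|Q_n/P_n-1|<1$ on $|x|=y_{n,N}$. By Rouch\'e's theorem, $Q_n$ has exactly $N$ zeros in $|x|<y_{n,N}$.

For $N\le k<n$ we have $\chi_n(\tau_ny_{n,k})=0$, so (\ref{key}) shows that $Q_n$ and $P_n$ have the same sign at $y_{n,k}$. They also have the same sign near $y_{n,n}:=+\infty$. Therefore $Q_n$, like $P_n$, changes sign in each of the $n-N$ intervals $(y_{n,k-1},y_{n,k})$, $N<k\le n$. This accounts for all the remaining zeros, which are thus positive and simple.

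By (\ref{MH}) and Hurwitz's theorem, the $N$ zeros in the disc, multiplied by $\tau_n$, converge to the zeros of $F_{\alpha,S}$ in $|z|<a_{\alpha+1,N}$. Those that approach a simple real zero are eventually simple and real, because $Q_n$ has real coefficients. Together with Hurwitz's theorem on larger discs, this proves (a) and (b), and leaves $d$ zeros that are $o(1/\tau_n)$.

Let $d\ge1$, and write $q_n(z)=\sum_kq_{n,k}z^k$. The vectors $v_0,\dots,v_{d-1}$ span the same space as $e_0,\dots,e_{d-1}$. So for each $k<d$ there is a vector $h_k$ with $\widehat Mh_k=e_k$. The number $h_0^Te_0=h_0^T\widehat Mh_0$ is positive. Taking $h_0=\operatorname{diag}(1/i!)\,M^+e_0$, we see that it equals $(M^+)_{00}$, and so $\Theta>0$. From (\ref{Lambda}),
$$\kappa_n\tau_n^kq_{n,k}=h_k^TD_n^{-1}\lambda_n\qquad(0\le k<d).$$
By Lemma \ref{lemmass}(b), $\lambda_n\to\eta=W_S[\Phi_\alpha]$, so $D_n^{-1}\lambda_n\to\eta_0e_0$. Consequently
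$$\kappa_nq_{n,0}\to(M^+)_{00}\,\eta_0,\qquad\kappa_nq_{n,k}\to0\quad(0<k<d).$$
By (\ref{MH}), $\sum_{k>d}q_{n,k}z^k=O(|z|^{d+1})$ near $0$, uniformly in $n$, and
$$q_{n,d}\to c_d:=\phi_d\prod_{s\in S}\frac{d-s}{d+s+\beta}=\frac{(-1)^m}{(\beta)_{2d}}\prod_{s\in S,\ s>d}\frac{s-d}{s+d+\beta}.$$
Formula (\ref{eta0}) shows that $(M^+)_{00}\,\eta_0=-c_d\Theta$. We obtain a second scaling limit,
$$\lim_n\kappa_n\,q_n(\kappa_n^{-1/d}\zeta)=c_d\,(\zeta^d-\Theta),$$
uniformly for $\zeta$ in compact sets. Hurwitz's theorem gives (c). By conjugation symmetry, $\xi^*_{n,k}$ is real for large $n$ exactly when $e^{2\pi ik/d}$ is real. So exactly one zero in group (c) is positive, and the last statement follows. $\quad\Box$

\medskip
For the Laguerre measure this sharpens \cite[Corollary 1]{ampr}.

\begin{corollary}
Let $d\mu=x^\alpha e^{-x}dx/\Gamma(\alpha+1)$ and let $M$ be positive definite. The $r+1$ zeros of $Q_n$ nearest the origin satisfy
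$$\lim_n n^{1+\frac{\alpha+1}{r+1}}\,\xi^*_{n,k}=e^{\frac{2\pi ik}{r+1}}\left(\frac{(M^{-1})_{00}\,(\alpha+1)_{2r+2}\,\Gamma(\alpha+r+2)}{r!}\right)^{\frac1{r+1}},\quad0\le k\le r.$$
For large $n$, the polynomial $Q_n$ has exactly $2\lfloor r/2\rfloor$ nonreal zeros.
\end{corollary}
\textbf{Proof.} Apply Theorem \ref{thzeros} with $m=d=r+1$, $\tau_n=n$ and $\kappa_n\sim n^{\alpha+1}/\Gamma(\alpha+2)$. $\quad\Box$

\medskip
\noindent\textbf{Remark 2.} For the inner product with a hole in \cite{ampr}, we have $S=\{0,\dots,r\}\cup\{s\}$ with $s\ge r+2$, so $m-d=1$. The single point $\zeta_1$ is then real, hence negative. The second assertion of Corollary 2 in the arXiv version of \cite{ampr} should be amended accordingly: the nonzero limits of the scaled zeros are $\zeta_1,z_1,z_2,\dots$, and they are not given by the zeros of $J_{\alpha+2r+2}$.

\section{Mass points inside the support}

In \cite{ampr,pr2}, a mass point at the centre of a symmetric measure is reduced to an endpoint by the substitution $x\mapsto x^2$. That reduction is not available if $\mu$ is not symmetric, or if $M$ couples derivatives of different parity. Lemma \ref{lemmass} applies in both cases. Since $P_n$ oscillates at an interior point, the formula contains a phase.

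\begin{theorem}\label{thint}
Let $\mu$ be a determinate measure on $\mathbb R$. Suppose that $\mu((-t,t))$ is regularly varying at $0$ with index $2\alpha+2$, and that $\mu((-t,0))/\mu((-t,t))\to1/2$ as $t\downarrow0$. Then there are $\tau_n\to\infty$, $\rho_n>0$ and $\vartheta_n\in\mathbb R$, depending only on $\mu$, such that for every positive semidefinite $M$,
$$\frac{Q_n(z/\tau_n)}{\rho_n}=\cos\vartheta_n\,F_{\alpha,S_0}(z^2)+\sin\vartheta_n\;zF_{\alpha+1,S_1}(z^2)+o(1)$$
uniformly on compact subsets of $\mathbb C$. Here $S_0=\{s:2s\in S(M)\}$ and $S_1=\{s:2s+1\in S(M)\}$, with $s$ a nonnegative integer.
\end{theorem}
\textbf{Proof.} We have $\mu(\{0\})=0$, so $\kappa_n\to\infty$ by (D1). Theorem A gives $\tau_n=\mathfrak h(\kappa_n)\to\infty$ with $\mathcal K_n\to\widetilde{\mathbb J}_\alpha$. Fix a real $w_0$ with $B(w_0)\ne0$, and put
$$B_n(z)=z\mathcal K_n(z,0),\qquad A_n(z)=\frac{A(w_0)B_n(z)-(z-w_0)\mathcal K_n(z,w_0)}{B(w_0)}.$$
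Then $A_n\to A$ and $B_n\to B$, so these real polynomials are linearly independent for large $n$. By the Christoffel--Darboux formula, both lie in the span of $P_n(z/\tau_n)$ and $P_{n-1}(z/\tau_n)$, and hence they form a basis of it. We can therefore write
$$P_n(z/\tau_n)=\rho_n\big(\cos\vartheta_n\,A_n(z)+\sin\vartheta_n\,B_n(z)\big),\qquad\rho_n>0,$$
so that $f_n=\cos\vartheta_n\,A+\sin\vartheta_n\,B+o(1)$.

By (\ref{split}), the matrix $G$ splits into an even and an odd block, and both are positive definite by (\ref{lommel}). Thus (H) holds, and Lemma \ref{lemmass}(b) gives
$$q_n=\cos\vartheta_n\,\Pi_SA+\sin\vartheta_n\,\Pi_SB+o(1).$$
By (\ref{split}) and Lemma \ref{lemF}, $F_{\alpha,S_0}(z^2)-A(z)$ is a linear combination of the functions $\ell_{2s}$, $s\in S_0$. The coefficients of $F_{\alpha,S_0}(z^2)$ with index in $S$ vanish, so $\Pi_SA(z)=F_{\alpha,S_0}(z^2)$. The same argument with the odd block gives $\Pi_SB(z)=zF_{\alpha+1,S_1}(z^2)$. $\quad\Box$

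\medskip
\noindent\textbf{Remark 3.} Let $\mu$ be any determinate measure. By Lebesgue's differentiation theorem, Theorem \ref{thint} applies with $\alpha=-1/2$, after a translation, at almost every point where the density of the absolutely continuous part of $\mu$ is positive.

If $\mu$ is symmetric, the case $M=0$ shows that $\sin\vartheta_{2n}\to0$ and $\cos\vartheta_{2n+1}\to0$, so only one term remains for each parity. For the generalized Hermite weight and $S=\{0,\dots,2r+1\}$, the two terms give the Bessel limits in \cite[Proposition 1]{ampr}.

\end{document}
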